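\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rem}{Remark}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{\bf Instance-Optimal Online Sparse Regression\\ with Expanding Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparse linear regression on a data stream whose features become observable at different times. Yang and Yao (2026) reach the oracle rate in this model under regression faithfulness, a separation structure on the covariance, a minimal signal condition and logarithmic sparsity. Their sample size is counted from the latest arrival of any feature. We remove all four conditions and determine the rate at each coefficient vector. Every coefficient has an effective variance, which is the noise variance divided by the number of times its feature has been seen, plus an explicit interference term from important features that arrived later. A one-pass procedure does as well as thresholding in a Gaussian sequence model with these variances. It stores $O(p_t\log t)$ numbers between data blocks, where $p_t$ is the number of features at time $t$. A local minimax lower bound, valid also for offline estimators, matches this rate up to constants for strong signals. For weak signals the two bounds differ only in the logarithm that sets the detection threshold. Memory linear in the dimension is necessary up to logarithmic factors.
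\end{abstract}

\section{Introduction}

The list of variables recorded on a data stream is rarely fixed. Sensors are added and databases are extended, so a regression fitted online must absorb new columns as well as new rows. Old rows then lack features that may turn out to matter, and the rows themselves are no longer stored. This paper asks how accurately a sparse coefficient vector can be estimated in such a stream, and whether a one-pass method can reach that accuracy.

\subsection{Related work}

For a fixed feature set, streaming sparse regression is well developed. \citet{ANW} and \citet{SWL} use memory linear in the dimension. \citet{FGLS} refine an estimate on a support found during a burn-in period, and \citet{YYZS} linearize the historical loss. Recent advances include online hard thresholding from a stored Gram matrix \citep{YS} and sparse stochastic gradient descent for dependent data \citep{SZZ}. Lower bounds under memory constraints are due to \citet{Sh} and \citet{SD}.

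An expanding feature set produces a monotone pattern of missing values, a subject that goes back to \citet{An}. \citet{WCW} treat added variables in low-dimensional online updating. Offline sparse regression with missing covariates is studied by \citet{WWBS}, \citet{RB} and \citet{ZHZ}. The closest of these is \citet{RB}, who find minimax rates for a bounded number of feature groups. Their sparse rate is a worst case over supports, and is governed by the least observed group. Their low-dimensional bound has coordinatewise effective sample sizes and a term for covariance estimation, and is a forerunner of the rate obtained here.

The online high-dimensional problem was formulated by \citet{YY}. Their procedure, RAVAS, is our point of comparison.

\subsection{Expanding observable regime and challenges}

Let the observations be independent copies of $(Z,y)$, where
\begin{equation}\label{eq:model}
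y=Z^\top\beta+\varepsilon,\qquad EZ=0,\qquad EZZ^\top=\Sigma .
\end{equation}
They arrive in blocks of size $n$. Block $t$ reveals $y$ and the first $p_t$ coordinates of $Z$, where $1\le p_1\le p_2\le\cdots$ is an arbitrary deterministic sequence. Write $S$ for the support of $\beta$ and $s=|S|$. Let $\tau_K$ be the first time at which all of $S$ is observable; it is unknown. At time $t$, feature $j$ has been seen
\[
N_j=n\,\#\{r\le t:\ j\le p_r\}
\]
times. For $t\ge\tau_K$ put $N_*=n(t-\tau_K+1)$. Let $N_{\rm last}\le N_*$ be the number of observations since the latest arrival of any feature.

Theorem 3 of \citet{YY} gives a squared error of order $s/N_{\rm last}$ in the final stage of each cycle after $\tau_K$. It assumes that omitted variables never cancel an observed coefficient (faithfulness), and that the bias they cause is nearly sparse (separation). It also needs a minimal signal strength and $s=O(\log\Delta p)$, where $\Delta p$ is the largest increment of $p_t$.

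Three obstacles stand in the way of a general result. The regression on the observed features may be dense, and may vanish at important coordinates. An irrelevant new feature should not reset the sample size, but its irrelevance is not known. Finally, old data were summarized before the missing coefficients could be estimated, so their summaries must be corrected later.

\subsection{Our contributions}

Our method keeps gradients of the loss at a few past estimates, and uses later data to move them to the current estimate. Theorem~\ref{thm:upper} bounds its error after every block, for every arrival schedule and without the four conditions above. The bound is expressed through effective variances
\[
v_j=\sigma^2/N_j+V_t ,
\]
where $\sigma^2$ is the noise variance and $V_t$ is defined in \eqref{eq:V}. A strong coefficient costs $v_j$, with no logarithm. A weak one costs its own square, up to a sparse eigenvalue of $\Sigma$.

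Since $v_j\le2\sigma^2/N_*$ on $S$, strong signals are estimated at rate $\sigma^2s/N_*$ or better. If irrelevant features keep arriving at regular intervals, this tends to zero while $s/N_{\rm last}$ does not. Observations from before $\tau_K$ can improve the rate by a further factor of up to $s$.

Theorem~\ref{thm:lower} gives a matching lower bound near each $\beta$. Proposition~\ref{prop:memory} shows that the memory cannot be reduced by more than logarithmic factors in general. Remark~\ref{rem:screen} shows that when screening is reliable, as under the assumptions of \citet{YY}, our rate is available with memory that depends only on the screened dimension and $\log t$.

Section~\ref{sec:method} describes the method, Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} lists what remains open. All proofs are in the Supplementary Material at the end of the paper.

\medskip
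\noindent\textbf{\textit{Notations.}} We write $[p]=\{1,\dots,p\}$, $\|x\|$ for the Euclidean norm, $\|x\|_A^2=x^\top Ax$, and $\mathbf e_j$ for the coordinate vectors. The vector $x_J$ agrees with $x$ on $J$ and is zero elsewhere. Vectors are padded with zeros when needed. The map $\Pi_m$ keeps $m$ entries of largest magnitude and sets the rest to zero. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$. For a fixed $\delta\in(0,1)$, put $L_t=\log(4p_tt/\delta)$.

\section{Anchored Score Transport}\label{sec:method}

The population score at $b$ is $E\{Z(y-Z^\top b)\}=\Sigma(\beta-b)$. Its $j$th coordinate can be estimated without bias from any observation that reveals $Z_j$ and the support of $b$, even if important features are missing. Scores at two points differ by $\Sigma$ times the difference of the points, and later data can estimate this correction.

The correction is the control variate of \citet{JZ} and \citet{NLST}, used on streams by \citet{FGKS}. We apply it along dyadic intervals of the kind used by \citet{DGS}.

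\subsection{Anchors and stored statistics}

Fix the current time $t$, and put $t_0=t-1$ and $I_0=\{t\}$. For $\ell\ge1$, let $t_\ell$ be the largest multiple of $2^\ell$ with $t_\ell+2^\ell\le t_{\ell-1}$. Level $\ell$ \emph{exists} if $t_\ell>0$, and then we set
\[
I_\ell=\{t_\ell+1,\dots,t_\ell+2^\ell\},\qquad a_\ell=\hb_{t_\ell}.
\]
The intervals are disjoint, and higher levels are older. The \emph{anchor} $a_\ell$ is the estimate in force when $I_\ell$ began. Level $\ell$ is \emph{available} for feature $j$ if it exists and $j\le p_{t_\ell+1}$. Level $0$ is available for all $j\le p_t$. Since $t_{\ell-1}-t_\ell\le3\cdot2^{\ell-1}$,
\begin{equation}\label{eq:age}
t-t_\ell<3\cdot2^\ell,\qquad\text{so level $\ell$ is available for $j$ whenever } N_j\ge2^{\ell+2}n .
\end{equation}

Given a candidate $b\in\mathbb R^{p_t}$, put $a_0=b$. With $\mathbb E_i$ the average over the $2^in$ observations in $I_i$, define
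\begin{align*}
g_i&=\mathbb E_i\{Z(y-Z^\top a_i)\}, & \widehat\rho_i^{\,2}&=\mathbb E_i(y-Z^\top a_i)^2,\\
d_i&=\mathbb E_i\{ZZ^\top(a_i-a_{i+1})\}, & \widehat e_i^{\,2}&=\mathbb E_i\{Z^\top(a_i-a_{i+1})\}^2 .
\end{align*}
The second line is used only when level $i+1$ exists. Only the coordinates $j\le p_{t_i+1}$ of $g_i$ and $d_i$ are needed, and these are observable.

For $i\ge1$ the four statistics depend on the interval alone, because $t_i$ determines $t_{i+1}$. They can therefore be accumulated as the data pass. By \eqref{eq:age}, a bounded number of intervals per level must be kept. Thus $O(p_t\log t)$ numbers are carried from one block to the next. The current block is held while it is processed, and it supplies the level $0$ statistics for any $b$.

The level $\ell$ estimate of the score at $b$, and its variance proxy, are
\begin{equation}\label{eq:score}
G^{(\ell)}(b)=g_\ell-\sum_{i<\ell}d_i,\qquad
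\widehat w_\ell(b)=\frac1n\Big(2^{-\ell}\widehat\rho_\ell^{\,2}+\sum_{i<\ell}2^{-i}\widehat e_i^{\,2}\Big).
\end{equation}

\subsection{Level selection and the sparse update}

We go back in time for as long as the old residuals are comparable with the current one. Let $\ell_j=\ell_j(b)$ be the largest level $\ell$ available for $j$ such that
\begin{equation}\label{eq:level}
\widehat\rho_i\le4\widehat\rho_0(b)\quad\text{for all }1\le i\le\ell .
\end{equation}
Set
\[
G_j(b)=G_j^{(\ell_j)}(b),\qquad \lambda_j=c_\lambda\{L_t\widehat w_{\ell_j}(b)\}^{1/2},\qquad
\omega_j=\lambda_j\one\{|b_j|\le c_\omega\lambda_j\}.
\]
With $\hS=\mathbb E_0(Z_{[p_t]}Z_{[p_t]}^\top)$, the update is $b^+=\Pi_m\widetilde b$, where
\begin{equation}\label{eq:update}
\widetilde b\in\arg\min_{x\in\mathbb R^{p_t}}\Big\{\frac12\|x-b\|_{\hS}^2+\frac\theta2\|x-b\|_1^2-G(b)^\top x+\sum_j\omega_j|x_j|\Big\}.
\end{equation}
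Ties are broken by any fixed measurable rule. Problem \eqref{eq:update} is a convex quadratic program, and $\hS$ need not be formed.

Pairing a local Hessian with a more accurate gradient follows \citet{WKSZ} and \citet{JLY}. Dropping the penalty on large coordinates follows \citet{Zh}. The squared $\ell_1$ term supplies curvature when the penalties $\omega_j$ are very unequal, so that no cone condition on the iterates is needed.

\begin{algorithm}[ht]
\caption{Anchored score transport}\label{alg}
\begin{algorithmic}[1]
\FOR{$t=1,2,\dots$}
\STATE Read block $t$ and set $b\leftarrow0$.
\STATE Repeat $k_t$ times: compute \eqref{eq:score}--\eqref{eq:update} and set $b\leftarrow b^+$.
\STATE Output $\hb_t\leftarrow b$.
\STATE Add block $t$ to the statistics of the dyadic intervals that contain it.
\STATE Discard the block and the expired intervals.
\ENDFOR
\end{algorithmic}
\end{algorithm}

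\section{Theoretical Analysis}\label{sec:theory}

\subsection{Basic regularity conditions}

\begin{assump}[Sub-Gaussian design and noise]\label{as:sg}
We have $E(Z\varepsilon)=0$ and $E\varepsilon^2=\sigma^2>0$. For some $\kappa\ge1$ and all $x$ and $j$,
\[
\|\varepsilon\|_{\psi_2}\le\kappa\sigma,\qquad \|Z^\top x\|_{\psi_2}\le\kappa\|x\|_\Sigma,\qquad \Sigma_{jj}\le\kappa .
\]
\end{assump}

\begin{assump}[Restricted eigenvalue condition]\label{as:re}
We have $s\le m$. For some $\phi\in(0,1]$, $\|x\|_\Sigma^2\ge\phi\|x\|^2$ whenever $\|x\|_1\le32\sqrt m\,\|x\|$.
\end{assump}

Assumption~\ref{as:re} is a population version of the condition in \citet{BLT}, and it holds whenever $\Sigma\succeq\phi I$. It takes the place of the condition that \citet{YY} put on certain sample covariance matrices. The two are of the same type but are not literally nested.

Let $\mu$ be the maximum of $1$ and the eigenvalues of all principal submatrices of $\Sigma$ of order at most $2m$. Always $\mu\le2\kappa m$. We allow $\mu$ to grow, as it does in factor models.

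Algorithm~\ref{alg} is run with $\theta=\phi/(1024m)$, $c_\omega=256/\phi$, a constant $c_\lambda$ that is large enough in terms of $\kappa$, and any
\[
k_t\ge\log_2(1+nt\|\beta\|^2/\sigma^2).
\]
The last requirement concerns only optimization accuracy, and extra iterations do no harm. Below, $C,C_0,C_*\ge1$ and $c>0$ depend only on $\kappa$, $\phi$ and $c_\lambda$. A time $t$ is \emph{admissible} if
\begin{equation}\label{eq:block}
n\ge C_0\,\mu\,m\,L_t .
\end{equation}
This plays the role of the warm-up length in RAVAS. Smaller blocks can be merged, with each merged block given the features present at its start. Merging lowers each $N_j$ by at most $2n$.

\subsection{Effective variances and the role of faithfulness}

At time $t$ define
\begin{equation}\label{eq:V}
V_t=\min_{N\in\{n,2n,\dots,tn\}}\Big\{\frac{\sigma^2}{N}+\mu^2\sum_{j:\,0<N_j<N}\frac{\beta_j^2}{N_j}\Big\},
\qquad v_j=\frac{\sigma^2}{N_j}+V_t ,
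\end{equation}
with $v_j=\infty$ if $N_j=0$. The minimum chooses a window of the $N$ most recent observations. A feature that arrived inside the window costs $\beta_j^2/N_j$, the price of learning its covariance with the older features. Irrelevant features cost nothing. For $t\ge\tau_K$, the choice $N=N_*$ gives
\begin{equation}\label{eq:Nstar}
v_j\le2\sigma^2/N_*\qquad(j\in S).
\end{equation}

\begin{eg}[One late coefficient]\label{eg:late}
Let $\mu$ be bounded. Suppose $s-1$ important features are present from the start, and one more, with coefficient $\gamma$, has been seen $N_*$ times. Then
\[
\sum_{j\in S}v_j\asymp\frac{s\sigma^2}{nt}+\frac{\sigma^2+s\min(\gamma^2,\sigma^2)}{N_*}.
\]
If $\gamma^2\le\sigma^2/s$ and $nt\ge sN_*$, this is of order $\sigma^2/N_*$. That is $s$ times smaller than the oracle rate for the complete observations.
\end{eg}

\begin{eg}[Screening fails without faithfulness]\label{eg:screen}
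Let $Z_1,\dots,Z_p,W,\varepsilon$ be independent standard normal variables, and fix $j\le p$. Let the late feature be $Z_{p+1}=(Z_j+W)/\sqrt2$, and let $\beta=\sqrt2\,\mathbf e_{p+1}-\mathbf e_j$. Then $y=W+\varepsilon$, so before $Z_{p+1}$ arrives the law of the data does not depend on $j$. Consider a rule that keeps at most $d$ of the first $p$ features at that point and drops the others for good. For some $j$, it loses feature $j$ with probability at least $1-d/p$. Its squared error then stays at least $1$ forever. Our assumptions hold in this example with absolute constants.
\end{eg}

\subsection{Main results: estimation error, optimality, and memory}

Call a coefficient \emph{strong} at time $t$ if its index lies in $S^+=\{j:\beta_j^2>C_*L_tv_j\}$. Put $\bar v=\max_{j\in S^+}v_j$, with $\bar v=0$ if $S^+$ is empty, and
\[
\cR_t=\sum_{j\in S^+}v_j+\sum_{j\in S\setminus S^+}\min(\mu\beta_j^2,\,L_tv_j).
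\]

\begin{thm}\label{thm:upper}
Under Assumptions~\ref{as:sg} and~\ref{as:re}, there is an event $\cE$ with $P(\cE)\ge1-\delta$ such that the following hold for every admissible $t$.
\begin{itemize}
\item[(1)] On $\cE$, $\ \|\hb_t-\beta\|^2\le C\sum_{j\in S}\min(\mu\beta_j^2,L_tv_j)$.
\item[(2)] $E(\|\hb_t-\beta\|^2\one_\cE)\le C\cR_t$.
\item[(3)] For $1\le q\le n$, with probability at least $1-\delta-e^{-q}$, $\ \|\hb_t-\beta\|^2\le C(\cR_t+\mu q\bar v)$.
\end{itemize}
\end{thm}

The theorem also covers $t<\tau_K$, when each unobserved coefficient contributes $\mu\beta_j^2$. The model size is at most $m$ by construction. Write $\beta_{\min}=\min_{j\in S}|\beta_j|$. The next statement follows at once from \eqref{eq:Nstar}.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:upper}, let $t\ge\tau_K$ be admissible. On $\cE$,
\[
\|\hb_t-\beta\|^2\le C\sigma^2sL_t/N_* .
\]
If $\beta_{\min}^2>2C_*\sigma^2L_t/N_*$, then $E(\|\hb_t-\beta\|^2\one_\cE)\le C\sigma^2s/N_*$. In that case, for $1\le q\le n$ and with probability at least $1-\delta-e^{-q}$,
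\[
\|\hb_t-\beta\|^2\le C\sigma^2(s+\mu q)/N_* .
\]
\end{cor}

Selection and $\ell_1$ bounds follow. Suppose the squared error is at most $B$. Thresholding $\hb_t$ at any level in $[\sqrt B,\beta_{\min}-\sqrt B)$ then recovers $S$ exactly, and leaves an $\ell_1$ error of at most $\sqrt{sB}$.

To compare with \citet{YY}, let $n_0$ be their warm-up sample size and $\underline\mu$ their sparse eigenvalue. For standardized features, their Assumptions 3 and 5 imply
\[
n_0\gg\underline\mu\,\|\beta\|^2\beta_{\min}^{-2}\log\Delta p\ \ge\ \underline\mu\,s\log\Delta p .
\]
Suppose $L_t\asymp\log\Delta p$, $m\asymp s$ and $\sigma=O(\|\beta\|)$. Then \eqref{eq:block} and the signal condition of Corollary~\ref{cor} both hold with $n\asymp n_0$. So in their regime we obtain the oracle rate with $N_*$ in place of $N_{\rm last}$, and without waiting for a hard selection stage. A term growing with $q$ is present even for least squares on the true support.

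\begin{rem}[Combination with screening]\label{rem:screen}
Suppose some rule produces working sets $\widehat J_t\subset[p_t]$ from the first $t$ blocks, and a removed feature never returns. Restrict \eqref{eq:update} to vectors supported on $\widehat J_t$. Then only $O\{(|\widehat J_t|+m)\log t\}$ numbers are carried between blocks. Theorem~\ref{thm:upper} remains true with $\cE$ replaced by its intersection with the event that no important feature has been removed by time $t$; the probability of such a removal is added to $\delta$. The proof is unchanged, because \eqref{eq:update} is only compared with vectors supported on $S\cap[p_t]$. Theorem 2 of \citet{YY} bounds this probability for RAVAS under their assumptions.
\end{rem}

We turn to optimality. From here to the end of Theorem~\ref{thm:lower}, $v_j$ is computed with $\mu=1$. For $\Lambda\ge1$ define the nondecreasing function
\[
\Psi_t(\Lambda)=\sum_{j\in S}\big[\,\beta_j^2\,\one\{\beta_j^2\le\Lambda v_j\}+v_j\,\one\{\beta_j^2>\Lambda v_j\}\big].
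\]
Thus $\Psi_t(1)=\sum_j\min(\beta_j^2,v_j)$ is the ideal risk of \citet{DJ} for a sequence model with variances $v_j$.

Fix $\beta\ne0$, $\sigma$ and $t\ge\tau_K$. Let $\mathcal P$ be the class of Gaussian models \eqref{eq:model} with the following properties. The eigenvalues of the covariance lie in $[1/4,4]$. The noise is independent of $Z$, with variance in $[\sigma^2/2,2\sigma^2]$. The coefficient vector $\beta'$ is obtained by multiplying each nonzero $\beta_j$ by a factor in $[1,2]$ and placing it at a position $i$ with $N_j\le N_i\le2N_j$, these positions being distinct.

\begin{thm}\label{thm:lower}
Let $Q=1$, or let $Q\ge2$ be an integer such that, for each $j\in S$, at least $Qs$ features $i$ satisfy $N_j\le N_i\le2N_j$. Assume $n\ge s\log(2Q)$. There is an absolute constant $c>0$ such that every estimator $\widetilde\beta$ based on the first $t$ blocks satisfies
\[
\sup_{P\in\mathcal P}P\big\{\|\widetilde\beta-\beta'\|^2\ge c\,\Psi_t(\max\{1,c\log Q\})\big\}\ge1/5 .
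\]
On the other hand, if $t$ is admissible, then Algorithm~\ref{alg} satisfies
\[
E_P(\|\hb_t-\beta'\|^2\one_\cE)\le C\Psi_t(CL_t)\qquad\text{for every }P\in\mathcal P .
\]
\end{thm}

If no $\beta_j^2$ lies in $(v_j,CL_tv_j]$, the two bounds agree up to a constant factor. In particular, $\sum_{j\in S}v_j$ is the exact order of the local minimax error for strong signals, and the interference term $sV_t$ is unavoidable. If $\log Q\asymp L_t$, the bounds have the same form for all signals and differ only in constants, including the constant in the threshold.

Finally, we show that the dependence of the memory on the dimension is necessary. The argument is that of \citet{Sh}, adapted to our setting; see also \citet{SD}.

\begin{prop}\label{prop:memory}
Suppose a procedure carries at most $B\ge1$ bits between blocks, and its estimate is a function of these bits and the current block. Let $2\le p\le p_t$ and $a^2=\frac1{72}\min\{p/(Bnt),n^{-2}\}$. There is a model with $\Sigma=I$, $\sigma^2\in[1/2,1]$ and $\beta=a\mathbf e_j$ for some $j\le p$, satisfying Assumption~\ref{as:sg} with an absolute $\kappa$, under which the squared error at time $t$ is at least $a^2/2$ with probability at least $1/4$.
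\end{prop}

Take $p=p_{\lceil t/2\rceil}$ and an admissible $t\ge np$. Theorem~\ref{thm:upper} gives an error of at most $CL_t/(nt)$ for these models. Any procedure with that guarantee, for $\delta<1/4$, therefore needs $B\ge cp/L_t$.

\section{Discussion}\label{sec:disc}

Faithfulness and separation are conditions for discarding features safely. They are not needed for estimation, provided that $O(\log t)$ numbers are kept for each feature. For well-conditioned designs, the error is then governed by the effective variances \eqref{eq:V}, both online and offline.

Some questions remain. Our threshold involves $\log(p_tt/\delta)$ and the lower bound involves $\log Q$. When these have different orders, we have not found the exact cost of coefficients that lie between the two thresholds. We also do not claim that the dependence on $\mu$ is optimal. The method needs an upper bound $m$ on the sparsity, and we have not studied it numerically.

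For a fixed $n$, condition \eqref{eq:block} allows a horizon exponential in $n/(\mu m)$. An unbounded stream can be handled by doubling. Start a fresh copy at observation $2^i$, with a block size suited to the horizon $2^{i+2}$, and report it between observations $2^{i+1}$ and $2^{i+2}$. Up to rounding to whole blocks, that copy sees at least half of the observations of every feature.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Proof of Theorem~\ref{thm:upper}}

Sections~\ref{s:conc}--\ref{s:strong} concern one admissible time $t$, and we write $L=L_t$. The constant $C_0$ in \eqref{eq:block} is enlarged finitely many times, and no other constant depends on it.

\subsection{Concentration}\label{s:conc}

Let $\alpha=\beta_{[p_t]}$ and $\gamma=\beta-\alpha$. Put $\cN(x)^2=\|x\|_\Sigma^2+\theta\|x\|_1^2$. Assumption~\ref{as:re} and the value of $\theta$ give
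\begin{equation}\label{eq:N}
\cN(x)^2\ge\phi\|x\|^2\qquad\text{for all }x .
\end{equation}
Indeed, the first term of $\cN(x)^2$ suffices inside the cone, and the second suffices outside it.

In the following definitions we take $a_0=\alpha$:
\begin{gather*}
F_i=\|a_i-\beta\|_\Sigma^2,\qquad \rho_i^2=\sigma^2+F_i,\qquad e_i=\|a_i-a_{i+1}\|_\Sigma,\qquad
w_\ell=\frac1n\Big(2^{-\ell}\rho_\ell^2+\sum_{i<\ell}2^{-i}e_i^2\Big),\\
R_i=g_i-\Sigma(\beta-a_i),\qquad M_i=d_i-\Sigma(a_i-a_{i+1}),\qquad \xi^{(\ell)}=R_\ell-\sum_{i<\ell}M_i .
\end{gather*}
These vectors are defined from the full $Z$, whether or not it is observed. The sum in \eqref{eq:score} telescopes, so on the coordinates in $[p_t]$,
\begin{equation}\label{eq:dec}
G^{(\ell)}(b)=\hS(\alpha-b)+\Sigma\gamma+\xi^{(\ell)}.
\end{equation}

Let $\mathcal F_i$ be generated by the blocks before $I_i$. The anchors $a_i$ and $a_{i+1}$ are $\mathcal F_i$-measurable. Given $\mathcal F_i$, the variable $x^\top R_i$ is an average of $2^in$ independent centered terms with sub-exponential norm at most $C\|x\|_\Sigma\rho_i$. Hence \citep[Sections 2.7--2.8]{Ve}
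\begin{equation}\label{eq:mgf}
E\{\exp(x^\top R_i)\mid\mathcal F_i\}\le\exp\{C\|x\|_\Sigma^2\rho_i^2/(2^in)\}\qquad\text{if }\|x\|_\Sigma\rho_i\le c2^in .
\end{equation}
The same holds for $M_i$ with $e_i$ in place of $\rho_i$.

\begin{lem}\label{lem:event}
With probability at least $1-3e^{-2L}$ the following hold, where $C_\kappa$ depends only on $\kappa$.
\begin{itemize}
\item[(a)] $\big|\|x\|_{\hS}^2-\|x\|_\Sigma^2\big|\le\cN(x)^2/4$ for all $x\in\mathbb R^{p_t}$.
\item[(b)] With $a_0=\alpha$, all levels satisfy $\rho_i^2/2\le\widehat\rho_i^{\,2}\le2\rho_i^2$ and $e_i^2/2\le\widehat e_i^{\,2}\le2e_i^2$.
\item[(c)] $|\xi_j^{(\ell)}|\le C_\kappa(Lw_\ell)^{1/2}$ for all $j\le p_t$ and all levels $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
We use the following tail bound of \citet{LMPV}. Let $A$ have $n$ independent isotropic rows of sub-Gaussian norm at most $\kappa$, and let $\mathcal T$ be a bounded set. With probability at least $1-e^{-u^2}$,
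\[
\sup_{z\in\mathcal T}\big|\|Az\|-\sqrt n\|z\|\big|\le C\kappa^2\Big(E\sup_{z\in\mathcal T}\mathbf g^\top z+u\sup_{z\in\mathcal T}\|z\|\Big),
\]
where $\mathbf g$ is standard normal. Whiten the observed features on the range of their covariance, and let $\mathcal T$ be the image of $\{x\in\mathbb R^{p_t}:\cN(x)\le1\}$ under the square root of that covariance. The radius of $\mathcal T$ is at most $1$. Its Gaussian width is at most $C\{\log(2p_t)/\theta\}^{1/2}\le C(mL)^{1/2}$. Take $u^2=2L$. By \eqref{eq:block}, $|\|x\|_{\hS}-\|x\|_\Sigma|\le\cN(x)/9$ for all $x$, which gives (a).

There are at most $2L$ levels. Given $\mathcal F_i$, Bernstein's inequality bounds the failure probability of each statement in (b) by $2e^{-cn}$. So (b) follows from a union bound.

For (c), fix $j$ and $\ell$. Put $\vartheta_\ell=(2^\ell n)^{1/2}R_{\ell,j}/\rho_\ell$ and, for $i<\ell$, $\vartheta_i=(2^in)^{1/2}M_{i,j}/e_i$, with $0/0=0$. By \eqref{eq:mgf}, $P(|\vartheta_i|>u\mid\mathcal F_i)\le2e^{-cu^2}$ for $u\le\sqrt n$. Therefore $E[\exp\{c'\min(\vartheta_i^2,n)\}\mid\mathcal F_i]\le3$ for some $c'=c'(\kappa)>0$. Successive conditioning gives
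\[
P\Big\{\sum_{i\le\ell}\min(\vartheta_i^2,n)>C_\kappa^2L\Big\}\le3^{\ell+1}\exp(-c'C_\kappa^2L).
\]
For large $C_\kappa$, the sum of these bounds over $j$ and $\ell$ is at most $e^{-2L}$. Since $n>C_\kappa^2L$, outside these events we have $\sum_{i\le\ell}\vartheta_i^2\le C_\kappa^2L$. The Cauchy--Schwarz inequality gives $|\xi_j^{(\ell)}|^2\le w_\ell\sum_{i\le\ell}\vartheta_i^2$, which proves (c).
\end{proof}

Let $\cE$ be the event that (a)--(c) hold at all admissible times. Since $e^{-2L_t}\le\delta/(16t^2)$, we have $P(\cE)\ge1-\delta$. We take $c_\lambda\ge\sqrt2C_\kappa$. By (a), on $\cE$,
\begin{equation}\label{eq:sparse}
\|x\|_{\hS}^2\le2\mu\|x\|^2\qquad\text{for all $2m$-sparse }x\in\mathbb R^{p_t}.
\end{equation}

\subsection{The selected scores}

In the next three lemmas, $b\in\mathbb R^{p_t}$ is an arbitrary $m$-sparse vector, which may depend on the data. We write
\[
h=\sqrt\mu\,\|b-\beta\|,\qquad \xi_j=\xi_j^{(\ell_j(b))},\qquad D_t=\sum_{i\ge1}2^{-i}\min(F_i,\sigma^2),
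\]
where the sum runs over the existing levels. Since $b$ vanishes outside $[p_t]$, we have $F_0\le h^2$, and \eqref{eq:sparse} gives $\|b-\alpha\|_{\hS}\le\sqrt2h$.

\begin{lem}\label{lem:level}
On $\cE$, for $j\le p_t$ and $\ell=\ell_j(b)$:
\begin{itemize}
\item[(i)] $|\xi_j|\le\lambda_j+\eta$, where $\eta=Ch(L/n)^{1/2}$;
\item[(ii)] $\rho_i^2\le C(\sigma^2+h^2)$ for $0\le i\le\ell$;
\item[(iii)] $w_\ell+\widehat w_\ell(b)\le C\{\sigma^2/N_j+(h^2+D_t)/n\}$.
\end{itemize}
\end{lem}

\begin{proof}
Only the level $0$ statistics depend on $b$. By the triangle inequality,
\begin{equation}\label{eq:lip}
|\widehat\rho_0(b)-\widehat\rho_0(\alpha)|\le\sqrt2h,\qquad
|\widehat w_\ell(b)^{1/2}-\widehat w_\ell(\alpha)^{1/2}|\le(2/n)^{1/2}h .
\end{equation}
Together with Lemma~\ref{lem:event}(b) and (c), this gives (i). For $i=0$, (ii) follows from $F_0\le h^2$. For $1\le i\le\ell$, rule \eqref{eq:level} gives $\rho_i^2\le32\widehat\rho_0(b)^2\le C(\sigma^2+h^2)$.

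By (ii), $F_i\le C\min(F_i,\sigma^2)+Ch^2$ for $i\le\ell$. Since $e_i^2\le2F_i+2F_{i+1}$,
\[
nw_\ell\le2^{-\ell}\sigma^2+C\sum_{i\le\ell}2^{-i}F_i\le2^{-\ell}\sigma^2+C(h^2+D_t).
\]
It remains to bound $2^{-\ell}\sigma^2$. If $h>\sigma/8$, it is at most $64h^2$. If level $\ell+1$ is not available for $j$, it is at most $8n\sigma^2/N_j$ by \eqref{eq:age}. In the remaining case, \eqref{eq:lip} gives $\widehat\rho_0(b)\ge\sigma/\sqrt2-\sqrt2h\ge\sigma/2$, and level $\ell+1$ violates \eqref{eq:level}. Then $\widehat\rho_{\ell+1}>2\sigma$, so $F_{\ell+1}>\sigma^2$ and $2^{-\ell}\sigma^2\le2D_t$. Finally, $\widehat w_\ell(b)\le4w_\ell+4h^2/n$ by \eqref{eq:lip}.
\end{proof}

\subsection{One update}

\begin{lem}\label{lem:step}
Let $A\subset S\cap[p_t]$. Put $z_j=\min(|\xi_j|,\lambda_j)+\lambda_j\one\{|\beta_j|\le2c_\omega\lambda_j\}$ for $j\in A$, and $z_j=0$ otherwise. On $\cE$,
\[
\|b^+-\beta\|^2\le\tfrac13\|b-\beta\|^2+C\big(\mu\|\beta_{A^c}\|^2+\|z\|^2\big).
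\]
\end{lem}

\begin{proof}
Let $\Delta=\widetilde b-\beta_A$ and $\varrho=\|b-\beta_A\|$. By \eqref{eq:dec}, the objective in \eqref{eq:update} equals, up to a constant,
\[
\tfrac12\|x-\alpha\|_{\hS}^2+\tfrac\theta2\|x-b\|_1^2-(\Sigma\gamma+\xi)^\top x+\textstyle\sum_j\omega_j|x_j| .
\]
Compare its values at $\widetilde b$ and $\beta_A$, and use $\|\widetilde b-b\|_1^2\ge\frac12\|\Delta\|_1^2-\|b-\beta_A\|_1^2$. This gives
\begin{equation}\label{eq:basic}
\tfrac12\|\Delta\|_{\hS}^2+\tfrac\theta4\|\Delta\|_1^2
\le\theta\|b-\beta_A\|_1^2+\Delta^\top\{\hS(\alpha-\beta_A)+\Sigma\gamma\}+\sum_j\Gamma_j ,
\end{equation}
where $\Gamma_j=\xi_j\Delta_j+\omega_j(|(\beta_A)_j|-|\widetilde b_j|)$.

The left side of \eqref{eq:basic} is at least $\cN(\Delta)^2/8$ by Lemma~\ref{lem:event}(a). The first term on the right is at most $2m\theta\varrho^2=\phi\varrho^2/512$. The second is at most $3\sqrt\mu\|\beta_{A^c}\|\cN(\Delta)$, by the Cauchy--Schwarz inequality, Lemma~\ref{lem:event}(a) and \eqref{eq:sparse}. We claim that
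\[
\Gamma_j\le\big\{\eta+z_j+|b_j-(\beta_A)_j|/c_\omega\big\}|\Delta_j| .
\]
For $j\notin A$, Lemma~\ref{lem:level}(i) gives $\Gamma_j\le(\eta+\lambda_j-\omega_j)|\Delta_j|$, and $\lambda_j-\omega_j\le|b_j|/c_\omega$ by the definition of $\omega_j$. For $j\in A$, we have $\Gamma_j\le(|\xi_j|+\omega_j)|\Delta_j|$ and $|\xi_j|\le\min(|\xi_j|,\lambda_j)+\eta$. Moreover, if $\omega_j\ne0$ and $|\beta_j|>2c_\omega\lambda_j$, then $\omega_j\le|b_j-\beta_j|/c_\omega$. This proves the claim.

Using \eqref{eq:N} and $\|\Delta\|_1\le\cN(\Delta)/\sqrt\theta$, we obtain $\cN(\Delta)^2/8\le\phi\varrho^2/512+B\cN(\Delta)$, where
\[
B=3\sqrt\mu\|\beta_{A^c}\|+\eta/\sqrt\theta+(\|z\|+\varrho/c_\omega)/\sqrt\phi .
\]
Hence $\cN(\Delta)\le8B+\sqrt\phi\varrho/8$. Since $\beta_A$ is $m$-sparse and $b^+$ is a nearest $m$-sparse vector to $\widetilde b$,
\[
\|b^+-\beta_A\|\le2\|\Delta\|\le\varrho/4+16B/\sqrt\phi .
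\]
Now $16/(\phi c_\omega)=1/16$, and $16\eta/\sqrt{\theta\phi}\le\|b-\beta\|/16$ by \eqref{eq:block}. Also $\varrho\le\|b-\beta\|+\|\beta_{A^c}\|$. Thus
\[
\|b^+-\beta\|\le\tfrac38\|b-\beta\|+C(\sqrt\mu\|\beta_{A^c}\|+\|z\|),
\]
and squaring finishes the proof.
\end{proof}

\subsection{Noise on the strong coordinates}\label{s:strong}

The next lemma shows that choosing the level from the data costs no logarithm.

\begin{lem}\label{lem:strong}
Fix $J\subset[p_t]$ with $|J|\le m$, and a number $w>0$. There is a random variable $\Xi$, not depending on $b$, with
\[
\|\Xi^2\|_{L_q}\le Cw\{|J|+q\min(\mu,|J|)\}\qquad(1\le q\le n),
\]
such that on $\cE$, whenever $h^2\le nw$,
\[
\sum_{j\in J}\xi_j^2\,\one\{w_{\ell_j(b)}\le w\}\le\Xi^2 .
\]
\end{lem}

\begin{proof}
Let $k\ge0$ be the least integer with $2^{-k}\sigma^2\le nw$. If $w_\ell\le w$, then $\ell\ge k$. So we may take $\Xi=0$ if level $k$ does not exist. Let $\bar\rho^2=C(\sigma^2+nw)$, with $C$ from Lemma~\ref{lem:level}(ii). Then $2^{-k}\bar\rho^2\le2Cnw$. For $i<k$ let $\iota_i=\one\{\sum_{i\le i'<k}2^{-i'}e_{i'}^2\le nw\}$, which is $\mathcal F_i$-measurable. Define
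\[
\Xi=\Big\|\sum_{i<k}\iota_iM_{i,J}\Big\|+\sum_{i\ge k}\Big(\|R_{i,J}\|\one\{\rho_i\le\bar\rho\}+\|M_{i,J}\|\one\{e_i\le2\bar\rho\}\Big),
\]
where the last sum runs over the terms that exist.

Suppose $h^2\le nw$ and $w_\ell\le w$, with $\ell=\ell_j(b)$. Then every $\iota_i$ equals $1$. By Lemma~\ref{lem:level}(ii), $\rho_i\le\bar\rho$ for $i\le\ell$ and $e_i\le2\bar\rho$ for $i<\ell$. Write $\xi^{(\ell)}=-\sum_{i<k}M_i+R_\ell-\sum_{k\le i<\ell}M_i$. The triangle inequality, first in each coordinate and then in $\mathbb R^J$, gives the pathwise claim.

Let $U$ be one of the vectors in the definition of $\Xi$, including its indicator. Put $w'=w$ for the first vector, and $w'=2^{k-i}w$ for those of level $i\ge k$. Apply \eqref{eq:mgf}, conditioning in time order for the first vector and using $\sum_{i<k}\iota_i2^{-i}e_i^2\le nw$. For $x$ supported on $J$, this yields
\[
E\exp(x^\top U)\le\exp(C\|x\|_\Sigma^2w')\qquad\text{if }\|x\|_\Sigma\le c(n/w')^{1/2}.
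\]
Hence $\|x^\top U\|_{L_{2q}}\le C(qw')^{1/2}\|x\|_\Sigma$ for all such $x$ and, by homogeneity, for all $x$ supported on $J$, when $1\le q\le n$. Let $\mathbf g$ be an independent standard normal vector on $J$, and let $\Sigma_J$ be the corresponding principal submatrix. Integrating in the two possible orders,
\[
c\sqrt q\,\big\|\|U\|\big\|_{L_{2q}}\le\|\mathbf g^\top U\|_{L_{2q}}
\le C(qw')^{1/2}\big\|\|\mathbf g\|_\Sigma\big\|_{L_{2q}}
\le C(qw')^{1/2}\big(\operatorname{tr}\Sigma_J+q\|\Sigma_J\|_{\rm op}\big)^{1/2}.
\]
The last step is Gaussian concentration. We have $\operatorname{tr}\Sigma_J\le\kappa|J|$ and $\|\Sigma_J\|_{\rm op}\le\kappa\min(\mu,|J|)$. The numbers $\sqrt{w'}$ sum to at most $C\sqrt w$, so Minkowski's inequality completes the proof.
\end{proof}

\subsection{Accumulation of errors over time}

Fix an admissible $t$. All earlier times are admissible too. From now on $L$, $N_j$, $v_j$, $V=V_t$, $\cR=\cR_t$ and $S^+$ refer to time $t$. Let $N^\circ$ attain the minimum in \eqref{eq:V}, and let $\chi(u)=\min(1,u^2)$. For a lag $u\ge0$ define
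\[
T(u)=\mu^2\!\!\sum_{0<N_j\le2nu}\!\!\beta_j^2,\qquad
H(u)=\sigma^2\chi\Big(\frac{nu}{N^\circ}\Big)+\mu^2\!\!\sum_{0<N_j<N^\circ}\!\!\beta_j^2\,\chi\Big(\frac{nu}{N_j}\Big).
\]
The function $H$ is nondecreasing, $T(0)=H(0)=0$, and $H(u)\ge\sigma^2/4$ for $u\ge t/2$. Moreover,
\begin{equation}\label{eq:H}
\min\{T(u),\sigma^2\}\le4H(u),\qquad H(u+u')\le2H(u)+2H(u'),\qquad \sum_{i\ge1}2^{-i}H(3\cdot2^i)\le12nV .
\end{equation}
For the first inequality, consider the cases $2nu\ge N^\circ$ and $2nu<N^\circ$. The second holds for $\chi$ itself. The third follows from $\sum_{i\ge1}2^{-i}\chi(3\cdot2^i/\zeta)\le12/\zeta$ for $\zeta>0$, which is seen by splitting the sum at $3\cdot2^i=\zeta$.

\medskip
\noindent\emph{Step 1: one block.} Work on $\cE$, at a time $r=t-u$ with $0\le u\le t/2$. Let
\[
A=\{j\in S:\ N_j>2nu,\ \mu\beta_j^2>Lv_j\}.
\]
Each $j\in A$ has been seen at least $N_j/2$ times by time $r$. An index in $S\setminus A$ either is counted in $T(u)$ or contributes $\mu\beta_j^2$ to $\cR$. Thus
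\begin{equation}\label{eq:bias}
\mu\|\beta_{A^c}\|^2\le T(u)/\mu+\cR .
\end{equation}
Let $\nu\ge1$ be a constant chosen in Step 2, and put $D_r^+=(D_r-\nu nV)_+$. By Lemma~\ref{lem:level}(iii) at time $r$, for $j\in A$ and every $m$-sparse $b$,
\[
w_{\ell_j}+\widehat w_{\ell_j}(b)\le C_1\{\nu v_j+(D_r^++h^2)/n\},
\]
where $C_1\ge1$ does not depend on $\nu$. Set $C_*=\max\{1,8c_\omega^2c_\lambda^2C_1\nu\}$. We bound $z_j$ in three cases, using $z_j\le2\lambda_j$ and $L_r\le L$.
\begin{itemize}
\item If $(D_r^++h^2)/n>\nu v_j$, then $z_j^2\le CL(D_r^++h^2)/n$.
\item If $(D_r^++h^2)/n\le\nu v_j$ and $j\notin S^+$, then $z_j^2\le C\nu Lv_j$. Here $Lv_j$ is the contribution of $j$ to $\cR$.
\item If $(D_r^++h^2)/n\le\nu v_j$ and $j\in S^+$, then $2c_\omega\lambda_j<|\beta_j|$, so $z_j\le|\xi_j|$. Also $w_{\ell_j}\le2C_1\nu v_j$ and $h^2\le n\nu v_j$.
\end{itemize}
For the third case, split $A\cap S^+$ into the groups $J_k=\{j:2^{-k-1}\bar v<v_j\le2^{-k}\bar v\}$, $k\ge0$. Apply Lemma~\ref{lem:strong} to $J_k$ with $w=2C_1\nu2^{-k}\bar v$, and let $\Xi_r^2$ be the sum of the resulting squares. Then
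\begin{gather}
\|z\|^2\le CsL(D_r^++h^2)/n+C\nu\cR+\Xi_r^2,\notag\\
\|\Xi_r^2\|_{L_q}\le C\nu\{\cR+q\min(\mu\bar v,\cR)\}\qquad(1\le q\le n).\label{eq:Xi}
\end{gather}

Insert the bound on $\|z\|^2$ and \eqref{eq:bias} into Lemma~\ref{lem:step}. By \eqref{eq:block}, the term in $h^2$ contributes at most $\|b-\beta\|^2/6$. So each update halves the squared error, up to an additive term that does not depend on $b$. Starting from $b=0$, the part of the initial error left after $k_r$ updates is
\[
2^{-k_r}\|\beta\|^2\le\min\{\|\beta\|^2,\sigma^2/(nr)\}\le2\cR .
\]
The last inequality holds because $\cR\ge\sum_j\min(\beta_j^2,v_j)$ and $v_j\ge\sigma^2/(nt)$. Multiply by $\mu$, and use \eqref{eq:block} to make the coefficient $C\mu sL/n$ of $D_r^+$ at most $1/4$. We obtain
\begin{equation}\label{eq:round}
\mu\|\hb_r-\beta\|^2\le C_2T(u)+\tfrac14D_r^++U_r,\qquad U_r=C\mu(\nu\cR+\Xi_r^2),
\end{equation}
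where $C_2\ge1$ does not depend on $\nu$.

\medskip
\noindent\emph{Step 2: closing the recursion.} For integers $0\le u<t$ let
\[
f_u=\min\{\mu\|\hb_{t-u}-\beta\|^2,\sigma^2\},\qquad Y_u=\{f_u-8C_2H(u)\}_+\one_\cE .
\]
Then $0\le Y_u\le\sigma^2$, and $Y_u=0$ for $u>t/2$. Let $u\le t/2$. By \eqref{eq:age}, the anchors used at time $r=t-u$ are $\hb_{t-u_i}$, $i\ge1$, for deterministic lags $u_i\le u+3\cdot2^i$. Their errors are $2m$-sparse, so $\min(F_i,\sigma^2)\le f_{u_i}$. By \eqref{eq:H}, on $\cE$,
\[
D_r\le16C_2H(u)+192C_2nV+\sum_{i\ge1}2^{-i}Y_{u_i}.
\]
Choose $\nu=192C_2$. Then $D_r^+\le16C_2H(u)+\sum_i2^{-i}Y_{u_i}$. With \eqref{eq:round} and the first inequality in \eqref{eq:H}, this gives
\begin{equation}\label{eq:rec}
Y_u\le\tfrac14\sum_{i\ge1}2^{-i}Y_{u_i}+U_{t-u}.
\end{equation}
Hence $\max_u\|Y_u\|_{L_q}\le\frac43\max_r\|U_r\|_{L_q}$. At $u=0$ we have $T(0)=H(0)=0$, so \eqref{eq:round} bounds $\mu\|\hb_t-\beta\|^2\one_\cE$ by the right side of \eqref{eq:rec}. By \eqref{eq:Xi},
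\[
\big\|\|\hb_t-\beta\|^2\one_\cE\big\|_{L_q}\le C\{\cR+q\min(\mu\bar v,\cR)\}\qquad(1\le q\le n).
\]
The case $q=1$ is part (2), and Markov's inequality gives part (3).

For part (1), repeat the argument with $S^+$ replaced by the empty set. Then $\cR$ becomes $\sum_{j\in S}\min(\mu\beta_j^2,Lv_j)$ and $\Xi_r=0$. Now $U_r$ is deterministic, and \eqref{eq:rec} can be solved pointwise on $\cE$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\noindent\emph{The upper bound.} Every model in $\mathcal P$ satisfies our assumptions with absolute constants and $\mu\le4$. Use the same $N$ in \eqref{eq:V} for $\beta$ and for $\beta'$. This shows that the effective variance of the entry of $\beta'$ coming from $\beta_j$ is at most $Cv_j$. If $\beta_j^2>CC_*L_tv_j$, that entry is strong and contributes at most $Cv_j$ to $\cR_t$. In all cases it contributes at most $16\beta_j^2$. The claim follows from Theorem~\ref{thm:upper}(2).

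For the lower bound we perturb the covariance together with the coefficients, as \citet{WWBS} and \citet{RB} do. Our perturbation leaves the law of the older observations exactly unchanged. In the rest of this section $C$ is absolute.

\medskip
\noindent\emph{Step 1: splitting the support.} Define
\[
\bar\beta_j^2=\min\Big\{\beta_j^2,\Big(\sigma^2-\sum_{i>j}\beta_i^2\Big)_+\Big\},\qquad \bar V=\sum_{j\in S}\bar\beta_j^2/N_j>0 .
\]
Then $\sum_j\bar\beta_j^2\le\sigma^2$. Let $j_0$ be the largest $j$ with $\sum_{i\ge j}\beta_i^2>\sigma^2$, or $j_0=0$ if there is none. We have $\bar\beta_j^2=\beta_j^2$ for $j>j_0$, and $\bar\beta_j=0$ for $j<j_0$. If $j_0>0$, then $\sum_j\bar\beta_j^2=\sigma^2$, so $\sigma^2/N_{j_0}\le\bar V$. In \eqref{eq:V} take $N=N_{j_0}$ if $j_0>0$, and $N=nt$ otherwise. This gives $v_j\le2\sigma^2/N_j+2\bar V$.

Let $S_1=\{j\in S:j<j_0\text{ or }\sigma^2/N_j\le\bar V/2\}$ and $S_0=S\setminus S_1$. Every index in $S_1$ precedes every index in $S_0$. The indices in $S_1$ contribute at most $\bar V/2$ to $\bar V$, so $V_0=\sum_{j\in S_0}\bar\beta_j^2/N_j\ge\bar V/2$. Consequently
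\begin{equation}\label{eq:vsplit}
v_j\le8V_0\quad(j\in S_1),\qquad v_j\le6\sigma^2/N_j\quad(j\in S_0).
\end{equation}
Split $S_0$ into $S_2=\{j\in S_0:|\beta_j|\le\sigma\}$ and $S_3=S_0\setminus S_2$. Then $\|\beta_{S_2}\|^2\le2\sigma^2$ and $S_3\subset\{j_0\}$.

\medskip
\noindent\emph{Step 2: the alternatives.} Let $c_0\in(0,1)$ be a small absolute constant, and $\Lambda=\max(1,c_0\log Q)$. For each $j\in S$ we define a set $J_j\ni j$ and a finite family $\cB_j$ of vectors supported on $J_j$, with all pairwise distances equal to $\epsilon_j$.
\begin{itemize}
\item If $v_j<\beta_j^2\le\Lambda v_j$, which forces $Q\ge3$, let $J_j$ consist of $j$ and $Q-1$ indices $i\notin S$ with $N_j\le N_i\le2N_j$. Put $\cB_j=\{\beta_j\mathbf e_i:i\in J_j\}$, so that $\epsilon_j^2=2\beta_j^2$.
\item Otherwise let $J_j=\{j\}$, $\epsilon_j^2=c_0\min(\beta_j^2,v_j)$ and $\cB_j=\{\beta_j\mathbf e_j,(\beta_j+\epsilon_j\operatorname{sign}\beta_j)\mathbf e_j\}$.
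\end{itemize}
The assumption on $Q$ lets us choose the sets $J_j$ disjoint, one after another. By construction,
\begin{equation}\label{eq:eps}
\sum_{j\in S}\epsilon_j^2\ge c_0\Psi_t(\Lambda),\qquad \epsilon_j^2\le2c_0v_j\log|\cB_j|\le2c_0v_jn/s .
\end{equation}
Let $G$ be the one of $S_1,S_2,S_3$ with the largest $\sum_{j\in G}\epsilon_j^2$. Consider all vectors $\beta'$ obtained from $\beta$ by replacing $\beta_j\mathbf e_j$ with an element of $\cB_j$, for each $j\in G$. We attach to each $\beta'$ a model in $\mathcal P$ with the following property. If $\beta'$ and $\beta''$ differ only on $J_j$, the laws of the data up to time $t$ satisfy
\begin{equation}\label{eq:KL}
{\rm KL}(P_{\beta'},P_{\beta''})\le C\epsilon_j^2/v_j .
\end{equation}

\medskip
\noindent\emph{Case $G=S_1$.} Let $\pi_i=\bar\beta_i^2/(\beta_iN_iV_0)$ for $i\in S_0$, and $\pi_i=0$ otherwise. Then
\begin{equation}\label{eq:pi}
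\pi_i\beta_i\ge0,\qquad \pi^\top\beta=1,\qquad \sum_iN_i\pi_i^2\le1/V_0,\qquad \sum_iN_i\pi_i\beta_i\le\sigma^2/V_0 .
\end{equation}
Let $W$ be a standard normal vector, $\varepsilon\sim N(0,\sigma^2)$ independent of it, and $\Delta=\beta'-\beta$. Put $Z=W-\pi\Delta^\top W$. By \eqref{eq:vsplit}, \eqref{eq:eps} and \eqref{eq:pi},
\[
\|\pi\|^2\|\Delta\|^2\le(nV_0)^{-1}\cdot16c_0nV_0\le1/4 .
\]
So the covariance of $Z$ has eigenvalues in $[1/4,9/4]$. Since $\pi^\top\beta'=1$,
\[
y=Z^\top\beta'+\varepsilon=W^\top\beta+\varepsilon .
\]
Hence the joint law of $y$ and the features outside $S_0$ does not depend on $\beta'$.

Consider an observation that reveals a nonempty subset $O$ of $S_0$. It also reveals every $J_j$ with $j\in S_1$, and therefore $\Delta^\top W$. Condition on $y$ and the revealed features outside $S_0$. Then $Z_O$ is Gaussian with precision matrix $I+\beta_O\beta_O^\top/\rho^2$, for some $\rho\ge\sigma$ that does not depend on $\beta'$. Its mean depends on $\beta'$ only through $-\pi_O\Delta^\top W$. So this observation contributes at most
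\[
\tfrac12\epsilon_j^2\{\|\pi_O\|^2+(\pi_O^\top\beta_O)^2/\sigma^2\}\le\tfrac12\epsilon_j^2\sum_{i\in O}(\pi_i^2+\pi_i\beta_i/\sigma^2)
\]
to the divergence, where we used $0\le\pi_O^\top\beta_O\le1$. Summing over observations and using \eqref{eq:pi} gives the bound $\epsilon_j^2/V_0$. By \eqref{eq:vsplit}, this proves \eqref{eq:KL}.

\medskip
\noindent\emph{Case $G=S_2$.} Let $Z$ be standard normal, and let the noise variance be $\sigma^2+\|\beta\|^2-\|\beta'\|^2$. We have $\|\beta'-\beta\|^2\le12c_0\sigma^2$ and $\|\beta_{S_2}\|^2\le2\sigma^2$. So this variance lies in $[\sigma^2/2,2\sigma^2]$ for small $c_0$. Given the first $p$ features, $y$ is normal with mean $Z^\top\beta'_{[p]}$ and variance $\sigma^2+\|\beta\|^2-\|\beta'_{[p]}\|^2\ge\sigma^2/2$.

An observation that reveals no index of $J_j$ therefore has the same law under $\beta'$ and $\beta''$. There are at most $2N_j$ other observations. For each of them, the conditional means differ by at most $\epsilon_j$ in $L_2$, and the conditional variances differ by at most $4\sigma\epsilon_j$. Now use
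\begin{equation}\label{eq:gauss}
{\rm KL}\{N(m_1,s_1^2),N(m_2,s_2^2)\}\le\frac{(m_1-m_2)^2}{2s_2^2}+\frac{(s_1^2-s_2^2)^2}{2s_1^2s_2^2}.
\end{equation}
The total divergence is at most $CN_j\epsilon_j^2/\sigma^2$, and \eqref{eq:KL} follows from \eqref{eq:vsplit}.

\medskip
\noindent\emph{Case $G=S_3=\{j\}$.} Here $\epsilon_j^2\le12c_0\sigma^2<2\beta_j^2$, so $\cB_j$ is the two-point family. Let the features be independent, with $Z_j\sim N(0,(\beta_j/\beta_j')^2)$ and the others standard normal. Let the noise variance be $\sigma^2$. The law of $\beta_j'Z_j$ does not depend on $\beta'$, so observations that do not reveal $Z_j$ contribute nothing. By \eqref{eq:gauss}, each of the $N_j$ others contributes at most $C\epsilon_j^2/\beta_j^2+C\epsilon_j^2/\sigma^2\le2C\epsilon_j^2/\sigma^2$. This proves \eqref{eq:KL}.

\medskip
\noindent\emph{Step 3: testing.} For small $c_0$, \eqref{eq:eps} bounds the divergence in \eqref{eq:KL} by $\frac1{16}\log|\cB_j|$. Draw $\beta'$ uniformly from the family. For $j\in G$, decode its component in $\cB_j$ as the element nearest to $\widetilde\beta_{J_j}$.

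Conditionally on the other components, this decoding fails with probability at least $0.3$. For $|\cB_j|\ge3$, Fano's inequality gives the lower bound $1-\frac1{16}-\log2/\log3>0.3$. For $|\cB_j|=2$, Pinsker's inequality gives $\frac12\{1-(\log2/32)^{1/2}\}>0.3$. See \citet[Chapter 2]{Ts}.

Let $X$ be the sum of $\epsilon_j^2$ over the failures, and $\epsilon^2=\sum_{j\in G}\epsilon_j^2$. Then $X\le\epsilon^2$ and $EX\ge0.3\epsilon^2$, so $P(X\ge0.1\epsilon^2)\ge0.2$. Finally, $\|\widetilde\beta-\beta'\|^2\ge X/4$ and $\epsilon^2\ge c_0\Psi_t(\Lambda)/3$. Since $\Psi_t$ is nondecreasing, the theorem holds with $c=c_0/120$. \qed

\section{Proof of Proposition~\ref{prop:memory}}

We may reveal all features from the start and condition on any internal randomness. Let $Z$ have independent uniform signs. Under $P_j$, let $y\in\{-1,1\}$ with $E(y\mid Z)=aZ_j$. Under $P_0$, let $y$ be an independent uniform sign. Each $P_j$ is a model of the required form, with $\sigma^2=1-a^2$.

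For one block, the likelihood ratio is $\Lambda_j=\prod_{i\le n}(1+aZ_{ij}y_i)$. Under $P_0$ these ratios are independent over $j$. Since $a\le1/(8n)$, we have $\Lambda_j\ge1/2$, and $\Lambda_j-1$ is a sum of $n$ martingale differences bounded by $2a$. Therefore
\[
E_0\exp\Big\{\sum_{j\le p}x_j(\Lambda_j-1)\Big\}\le\exp(2na^2\|x\|^2).
\]
For an event $A$ determined by the block, let $\Delta_j(A)=E_0(\Lambda_j\mid A)-1$. Jensen's inequality with $x=\Delta(A)/(4na^2)$ gives $\|\Delta(A)\|^2\le8na^2\log\{1/P_0(A)\}$.

Given the old state, the new state partitions the possible blocks into at most $2^B$ events $A$. We have $-\log(1+u)\le-u+u^2$ for $u\ge-1/2$, and $\sum_AP_0(A)\Delta_j(A)=0$. So the conditional divergences of the new state, from $P_0$ to $P_j$, have a sum over $j\le p$ of at most
\[
\sum_AP_0(A)\|\Delta(A)\|^2\le8na^2B .
\]
The last block has divergence at most $na^2$. By the chain rule, the divergence of all the states together with the last block has average over $j$ at most $8tna^2B/p+na^2\le1/8$. By Pinsker's inequality, the average total variation distance is at most $1/4$.

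The events that the estimate lies at distance less than $a/\sqrt2$ from $a\mathbf e_j$ are disjoint. Their average $P_j$-probability is thus at most $1/p+1/4\le3/4$, which proves the claim. \qed

\begin{thebibliography}{99}\small
\bibitem[Agarwal et~al.(2012)]{ANW} Agarwal, A., Negahban, S. and Wainwright, M. J. (2012). Stochastic optimization and sparse statistical recovery: optimal algorithms for high dimensions. \emph{NeurIPS}.
\bibitem[Anderson(1957)]{An} Anderson, T. W. (1957). Maximum likelihood estimates for a multivariate normal distribution when some observations are missing. \emph{J. Amer. Statist. Assoc.} 52, 200--203.
\bibitem[Bellec et~al.(2018)]{BLT} Bellec, P. C., Lecu\'e, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46, 3603--3642.
\bibitem[Daniely et~al.(2015)]{DGS} Daniely, A., Gonen, A. and Shalev-Shwartz, S. (2015). Strongly adaptive online learning. \emph{ICML}.
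\bibitem[Donoho and Johnstone(1994)]{DJ} Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 425--455.
\bibitem[Fan et~al.(2018)]{FGLS} Fan, J., Gong, W., Li, C. J. and Sun, Q. (2018). Statistical sparse online regression: a diffusion approximation perspective. \emph{AISTATS}.
\bibitem[Frostig et~al.(2015)]{FGKS} Frostig, R., Ge, R., Kakade, S. M. and Sidford, A. (2015). Competing with the empirical risk minimizer in a single pass. \emph{COLT}.
\bibitem[Johnson and Zhang(2013)]{JZ} Johnson, R. and Zhang, T. (2013). Accelerating stochastic gradient descent using predictive variance reduction. \emph{NeurIPS}.
\bibitem[Jordan et~al.(2019)]{JLY} Jordan, M. I., Lee, J. D. and Yang, Y. (2019). Communication-efficient distributed statistical inference. \emph{J. Amer. Statist. Assoc.} 114, 668--681.
\bibitem[Liaw et~al.(2017)]{LMPV} Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Springer. arXiv:1603.00897.
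\bibitem[Nguyen et~al.(2017)]{NLST} Nguyen, L. M., Liu, J., Scheinberg, K. and Tak\'a\v{c}, M. (2017). SARAH: a novel method for machine learning problems using stochastic recursive gradient. \emph{ICML}.
\bibitem[Risebrow and Berrett(2026)]{RB} Risebrow, B. M. and Berrett, T. B. (2026). Semi-supervised linear regression with missing covariates. arXiv:2602.13729.
\bibitem[Shamir(2014)]{Sh} Shamir, O. (2014). Fundamental limits of online and distributed algorithms for statistical learning and estimation. \emph{NeurIPS}.
\bibitem[Shen et~al.(2026)]{SZZ} Shen, Y., Zhang, Y. and Zhou, W.-X. (2026). SGD with dependent data: optimal estimation, regret, and inference. arXiv:2601.01371.
\bibitem[Steinhardt and Duchi(2015)]{SD} Steinhardt, J. and Duchi, J. (2015). Minimax rates for memory-bounded sparse linear regression. \emph{COLT}, PMLR 40, 1564--1587.
\bibitem[Steinhardt et~al.(2014)]{SWL} Steinhardt, J., Wager, S. and Liang, P. (2014). The statistics of streaming sparse regression. arXiv:1412.4182.
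\bibitem[Tsybakov(2009)]{Ts} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Vershynin(2018)]{Ve} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Wang et~al.(2018)]{WCW} Wang, C., Chen, M.-H., Wu, J., Yan, J., Zhang, Y. and Schifano, E. (2018). Online updating method with new variables for big data streams. \emph{Canad. J. Statist.} 46, 123--146.
\bibitem[Wang et~al.(2017)]{WKSZ} Wang, J., Kolar, M., Srebro, N. and Zhang, T. (2017). Efficient distributed learning with sparsity. \emph{ICML}.
\bibitem[Wang et~al.(2019)]{WWBS} Wang, Y., Wang, J., Balakrishnan, S. and Singh, A. (2019). Rate optimal estimation and confidence intervals for high-dimensional regression with missing covariates. \emph{J. Multivariate Anal.} 174.
\bibitem[Yang and Sun(2026)]{YS} Yang, S. and Sun, Q. (2026). Online generalized sparse regression: how does overparametrization help? arXiv:2608.17466.
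\bibitem[Yang et~al.(2023)]{YYZS} Yang, S., Yan, Y., Zhu, X. and Sun, Q. (2023). Online linearized LASSO. \emph{AISTATS}.
\bibitem[Yang and Yao(2026)]{YY} Yang, Y. and Yao, F. (2026). Online sparse regression with expanding observables. arXiv:2606.00478.
\bibitem[Zhang(2010)]{Zh} Zhang, T. (2010). Analysis of multi-stage convex relaxation for sparse regularization. \emph{J. Mach. Learn. Res.} 11, 1081--1107.
\bibitem[Zheng et~al.(2026)]{ZHZ} Zheng, Z., Huang, R. and Zhao, J. (2026). Transfer learning with heterogeneous feature spaces in linear regression. arXiv:2609.08526.
\end{thebibliography}

\end{document}
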